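\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\bv{{\mathbf v}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\Lm{\Lambda}
\def\tr{{\mathrm{tr}}}
\def\Hom{{\mathrm{Hom}}}
\def\Rep{{\mathrm{Rep}}}

\title{Vanishing cycles for quivers with analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Keller attach to a quiver with analytic potential a perverse sheaf of
vanishing cycles. They prove that it is defined for all iterated mutations and
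that, for a finite dimensional Jacobi algebra, it is determined by the algebra
and the trace class of the potential. We give a short proof of their theorem.
Its two difficult assertions are reduced to one norm estimate and one vector
field on a finite dimensional space. The proof also shows that the class of the
potential is not needed: a finite dimensional Jacobi algebra determines the
perverse sheaf by itself.
\end{abstract}

\section{Introduction}

The mutation of quivers with potentials, due to Derksen, Weyman and Zelevinsky
\cite{DWZ}, may turn a finite potential into an infinite one. This is an obstacle
in Donaldson--Thomas theory, where the trace of the potential has to be an actual
function on a space of representations. A remedy is to use \emph{analytic}
potentials, those whose coefficients grow at most exponentially with the length
of the cycle. Toda \cite{Tod} showed that their traces converge near the nilpotent
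representations, and Hua and Keller \cite{HK} developed their differential calculus.

We prove the main theorem of Hua and Keller \cite[Theorem 1.1]{HK} in the
following form.

\begin{theorem}[Theorems \ref{construction} and \ref{rigidity}, Propositions
\ref{mutation} and \ref{nondeg}, Corollary \ref{iterated}]\label{main}
Let $\Phi$ be an analytic potential on a finite quiver $Q$, with formal Jacobi
algebra $\wh\Lm(Q,\Phi)$ and analytic Jacobi algebra $\wt\Lm(Q,\Phi)$.
\begin{enumerate}
\item[$(1)$] The moduli stack of finite dimensional $\wh\Lm(Q,\Phi)$-modules,
which is also that of $\wt\Lm(Q,\Phi)$, carries a canonical perverse sheaf of
vanishing cycles $\cP_\Phi$.
\item[$(2)$] If $\wt\Lm(Q,\Phi)$ or $\wh\Lm(Q,\Phi)$ is finite dimensional, then
$\cP_\Phi$ depends only on the isomorphism class of that algebra.
\end{enumerate}
Suppose moreover that $Q$ has no loops and no $2$-cycles.
\begin{enumerate}
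\item[$(3)$] Every mutation of $(Q,\Phi)$ has an analytic representative.
\item[$(4)$] The quiver $Q$ has a nondegenerate analytic potential, even one of
infinite convergence radius.
\item[$(5)$] If $\Phi$ is nondegenerate, then the moduli stack attached to any
iterated mutation of $(Q,\Phi)$ carries a perverse sheaf of vanishing cycles,
which up to isomorphism is independent of all choices.
\end{enumerate}
\end{theorem}

As in \cite{HK}, the sheaf is constructed on a neighborhood of the moduli stack
in the stack of all representations of $Q$. Remark \ref{meaning} discusses its
restriction to the moduli stack. Part $(2)$ is stronger than in \cite{HK}, where
the isomorphism of Jacobi algebras must also respect the class $[\Phi]_\Phi$ of
the potential in the trace space. Most of the work in \cite{HK} goes into parts
$(2)$ and $(3)$, and there our proof is different.

\paragraph{Mutation.}
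Part $(3)$ rests on an analytic version of the separation lemma
\cite[Lemma 4.7]{DWZ}. In \cite{HK}, the coefficients of an infinite sequence of
coordinate changes are compared with a universal case and a generating series.
We write the whole coordinate change as the solution of one fixed point equation,
and observe that iteration preserves a ball for a weighted $\ell^1$-norm. Such
norms are a standard tool for commutative power series \cite{GR}.

\paragraph{Rigidity.}
In \cite{HK}, part $(2)$ is deduced from an analytic version of the noncommutative
Mather--Yau theorem of Hua and Zhou \cite{HZ}. This requires a noncommutative
inverse function theorem, Moser's trick, finite determinacy, a bootstrapping lemma
and a study of orbits in jet spaces. (Finite determinacy has since been proved
without Moser's trick for formal potentials \cite{HZ26}.) We use none of these.
Vanishing cycles are topological, so a homeomorphism is enough. Two holomorphic
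germs with the same Jacobi ideal differ by a homeomorphism which fixes their
critical points, and a convexity argument spreads the resulting local isomorphism
of sheaves over the moduli stack.

The tools for this are classical: the vector field of Kuiper and Kuo \cite{Kuo},
the inequality of Bochnak and {\L}ojasiewicz \cite{BL}, and the convexity of Kempf
and Ness \cite{KN}. For isolated singularities, the fact that the Jacobi ideal
controls the topological type goes back to Teissier \cite{Tei}. For arbitrary
singularities, Behrend \cite{Beh} showed that the critical scheme determines the
pointwise Euler characteristic of the sheaf of vanishing cycles. Brav, Bussi,
Dupont, Joyce and Szendr\H{o}i \cite{BBDJS} showed that the sheaf is locally
determined by the second order thickening of that scheme together with the
function on it. Theorem \ref{critical} below should be compared with these results.

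\medskip
For part $(1)$ we follow \cite{Tod,HK}. In part $(4)$, a direct choice of
coefficients replaces the Banach space and Baire category argument of \cite{HK}.
Both start from the genericity theorem of \cite{DWZ}. The use of equivariant Artin
approximation \cite{BM} in part $(5)$ is taken from \cite{HK}. We do not reprove
the finite determinacy and Mather--Yau theorems of \cite{HK}, and our topological
proof of $(2)$ says nothing about Hodge structures.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:sep} and \ref{sec:MY}
contain the two main arguments and are independent of each other. Parts $(1)$ and
$(2)$ are proved in Section \ref{sec:DT}, and parts $(3)$--$(5)$ in
Section \ref{sec:mut}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Quivers and potentials.}
Let $Q$ be a finite quiver and $l=\CC Q_0=\bigoplus_i\CC e_i$. Paths are composed
like maps. The complete path algebra $\wh{\CC Q}$ consists of all series
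$f=\sum_w f_w w$ of paths. Its ideal $\wh\fm^d$ consists of the series of order
$\geq d$, that is, those involving only paths of length $|w|\geq d$. A
\emph{potential} is a series of cycles, taken up to rotation of the cycles, and we
use the same letter for a representative. We discard constant terms, which affect
neither Jacobi algebras nor vanishing cycles. A \emph{formal right equivalence} is
an $l$-algebra isomorphism of complete path algebras taking one potential to another.

\paragraph{Analytic series.}
For $r>0$ put
\[
\|f\|_r=\sum_w |f_w|\,r^{|w|}.
\]
A series is \emph{analytic} if $\|f\|_r<\infty$ for some $r$. As there are at most
$|Q_1|^n$ paths of length $n\geq1$, this amounts to a bound $|f_w|\leq C^{|w|}$ for
$|w|\geq1$. A potential is analytic if it has an analytic representative. The
following properties are immediate.
\begin{enumerate}
\item[(N1)] We have $\|fg\|_r\leq\|f\|_r\|g\|_r$. Hence, if a substitution $H$
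satisfies $\|H(a)\|_r\leq s$ for all arrows $a$, then $\|H(f)\|_r\leq\|f\|_s$.
\item[(N2)] If $f$ is analytic of order $\geq d$, then $\|f\|_r=O(r^d)$ as $r\to0$.
\item[(N3)] If $f_n\to f$ adically, then $\|f\|_r\leq\liminf\|f_n\|_r$.
\end{enumerate}
The analytic series form a subalgebra $\wt{\CC Q}$, and we put
$\wt\fm=\wh\fm\cap\wt{\CC Q}$.

\paragraph{Jacobi algebras.}
The cyclic derivative of a cycle $w$ is $D_aw=\sum_{w=uav}vu$. Let $\wh J$ be the
adic closure of the ideal generated by the $D_a\Phi$, $a\in Q_1$. If $\Phi$ is
analytic, so are the $D_a\Phi$, and we let $\wt J\subset\wh J$ be the ideal of
$\wt{\CC Q}$ formed by the sums $\sum c_{a,u,v}\,u(D_a\Phi)v$ with coefficients
growing at most exponentially in $|u|+|v|$. The Jacobi algebras are
$\wh\Lm=\wh{\CC Q}/\wh J$ and $\wt\Lm=\wt{\CC Q}/\wt J$. A representation of $Q$ is
\emph{nilpotent} if all sufficiently long paths act by zero. We recall a
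comparison from \cite{HK}, with its proof.

\begin{lemma}\label{modules}
For both $\wt\Lm$ and $\wh\Lm$, the finite dimensional modules are the nilpotent
representations killed by all $D_a\Phi$. If $\wt\Lm$ is finite dimensional, then
$\wt\Lm=\wh\Lm$.
\end{lemma}

\begin{proof}
For $f\in\wt\fm$ we have $\|f\|_r<1$ for small $r$, so $1-f$ is invertible in
$\wt{\CC Q}$. Thus $\wt\fm$ lies in the Jacobson radical and acts nilpotently on
finite dimensional modules. The same holds for $\wh\fm$. An analytic series of
order $\geq N$ is a finite sum $\sum_{|w|=N}wg_w$ with analytic $g_w$, so
$\wt{\CC Q}/\wt\fm^N=\wh{\CC Q}/\wh\fm^N$. In this quotient the images of $\wt J$
and $\wh J$ are both generated by the $D_a\Phi$, which proves the first claim. If
$\wt\Lm$ is finite dimensional, then $\wt\fm^N\subset\wt J$ for some $N$. Taking
closures gives $\wh\fm^N\subset\wh J$, and the second claim follows.
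\end{proof}

\paragraph{Vanishing cycles.}
Let $f$ be holomorphic on an open set $U\subset\CC^n$. Its partial derivatives
generate the Jacobi ideal $J_f$, which defines the critical space $Z_f$, a possibly
nonreduced complex space. The sheaf of vanishing cycles
\begin{equation}\label{vanishing}
\cP_f=\big(R\Gamma_{\{\mathrm{Re}\,f\geq0\}}\QQ_U[n]\big)\big|_{f^{-1}(0)}
\end{equation}
is perverse and supported in $Z_f$ \cite[\S8.6, Exercise VIII.13, \S10.3]{KS}. Its
formation commutes, up to shift, with pullback by submersions. So it is equivariant
when $f$ is invariant under a complex Lie group. We need two more standard facts.
Adding the square of a new variable to $f$ does not change $\cP_f$, by the
Thom--Sebastiani theorem \cite{Mas}. For perverse sheaves $\cP$ and $\cP'$, the
presheaf $W\mapsto\Hom(\cP|_W,\cP'|_W)$ is a sheaf \cite[\S2.1]{BBD}.

\section{Separation lemma for analytic potentials}\label{sec:sep}

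\begin{prop}\label{separation}
Let $S=\{y_1,z_1,\ldots,y_d,z_d\}$ be a set of $2d$ arrows such that each $y_iz_i$
is a cycle, and put $T=\sum_i y_iz_i$. Let $F$ be an analytic potential of order
$\geq3$. There is an $l$-algebra automorphism $H$ of $\wh{\CC Q}$, taking arrows to
analytic series, such that
\[
H(T+F)=T+\Psi,
\]
where $\Psi$ is an analytic potential of order $\geq3$ involving no arrow of $S$.
\end{prop}

\begin{proof}
Put $\bar y_i=z_i$ and $\bar z_i=y_i$. Consider families $h=(h_p)_{p\in S}$, where
$h_p\in\wh\fm^2$ has the same source and target as $p$. Let $H_h$ send $p\in S$ to
$p+h_p$ and fix the other arrows. It is an automorphism, because it induces the
identity on each $\wh\fm^n/\wh\fm^{n+1}$. Up to rotation,
\[
H_h(T+F)=T+\sum_{p\in S}\bar p\,h_p+R(h),\qquad
R(h):=\sum_i h_{y_i}h_{z_i}+H_h(F).
\]
In a series of cycles $R$, rotate each cycle that meets $S$ until its first letter
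from $S$ stands in front. This rewrites $R$ as
$\epsilon(R)+\sum_p\bar p\,\delta_p(R)$, where $\epsilon(R)$ collects the cycles
that avoid $S$. The maps $\epsilon$ and $\delta_p$ are linear, and
\[
\|\epsilon(R)\|_r+r\sum_p\|\delta_p(R)\|_r\leq\|R\|_r .
\]
It suffices to find an analytic solution of
\begin{equation}\label{fixed}
h_p=-\delta_p(R(h)),\qquad p\in S,
\end{equation}
for then we may take $H=H_h$ and $\Psi=\epsilon(R(h))$.

If $h\equiv h'$ modulo $\wh\fm^n$, then $R(h)\equiv R(h')$ modulo $\wh\fm^{n+2}$,
and $\delta_p$ lowers lengths by one. So the iteration of \eqref{fixed} starting at
$h=0$ converges adically to a solution. By (N2) we can choose $r$ with
$\|F\|_{2r}\leq r^2/2$. If $\sum_p\|h_p\|_r\leq r$, then (N1) gives
\[
\|R(h)\|_r\leq\frac{r^2}{4}+\|F\|_{2r}\leq r^2,\qquad\text{so}\qquad
\sum_p\|\delta_p(R(h))\|_r\leq r .
\]
Hence every iterate satisfies $\sum_p\|h_p\|_r\leq r$. By (N3) so does the limit,
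and $\|\Psi\|_r\leq r^2$.
\end{proof}

\begin{remark}
Although we do not need it, $H^{-1}$ is analytic too. It equals $H_{h'}$, where
$h'_p=-H_{h'}(h_p)$. The iteration of this equation converges adically, and it
preserves the bounds $\|h'_p\|_r\leq r$ once $r$ is so small that all
$\|h_p\|_{2r}\leq r$.
\end{remark}

\section{Topological Mather--Yau theorem for analytic functions}\label{sec:MY}

In this section all functions are ordinary holomorphic functions, and their
critical points need not be isolated. We write $\nabla f$ for the vector of complex
partial derivatives.

\begin{lemma}[cf.\ \cite{BL}]\label{BL}
If $f(z)=0$, then $|f(x)|\leq2\,|x-z|\,|\nabla f(x)|$ for all $x$ near $z$.
\end{lemma}

\begin{proof}
Otherwise $z$ is in the closure of the semianalytic set where the inequality fails.
By the curve selection lemma \cite[\S8.2]{KS}, there is a real analytic arc $x(s)$
with $x(0)=z$ which lies in this set for $s>0$. Let $p\leq q$ be the vanishing
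orders of $x(s)-z$ and $f(x(s))$. Multiplying
$|\frac{d}{ds}f(x(s))|\leq|x'(s)|\,|\nabla f(x(s))|$ by $s$, we get
\[
q\,|f(x(s))|\leq(p+o(1))\,|x(s)-z|\,|\nabla f(x(s))|,
\]
a contradiction.
\end{proof}

\begin{prop}\label{topological}
Let $f,g:(\CC^n,0)\to(\CC,0)$ be germs with a critical point at $0$ and with
$J_f=J_g$. There is a homeomorphism $\sigma$ between neighborhoods of $0$ which
fixes every critical point and satisfies $g\circ\sigma=f$. In particular,
$\cP_f\cong\cP_g$ near $0$.
\end{prop}

\begin{proof}
Write $\nabla g=M\nabla f$ and $\nabla f=M'\nabla g$ with holomorphic matrices $M$
and $M'$. For $t\in\CC$, the function $f_t=(1-t)f+tg$ satisfies
\[
\nabla f_t=\big(1-t+tM\big)\nabla f=\big(t+(1-t)M'\big)\nabla g .
\]
At $x=0$, the determinants of these two matrices are polynomials in $t$. The first
is nonzero at $t=0$ and the second at $t=1$. So there is a smooth path
$\tau:[0,1]\to\CC$ from $0$ to $1$ avoiding their finitely many common zeros. By
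compactness of $[0,1]$, there are a ball $B$ centered at $0$ and a constant $C$ with
\[
|\nabla f|+|\nabla g|\leq C\,|\nabla f_{\tau(s)}|\qquad\text{on $B$, for all }s\in[0,1].
\]
Let $Z\subset B$ be the common critical set of $f$ and $g$. By Lemma \ref{BL} with
$z=0$, we can shrink $B$ so that $f$ and $g$ vanish on $Z$. Define a time dependent
vector field on $B$ by
\[
\xi_s=\tau'(s)\,(f-g)\,\frac{\overline{\nabla f_{\tau(s)}}}{|\nabla f_{\tau(s)}|^2}
\quad\text{outside $Z$},\qquad \xi_s=0\quad\text{on $Z$}.
\]
By the chain rule, $f_{\tau(s)}(x(s))$ is constant along each integral curve $x(s)$.
Applying Lemma \ref{BL} to $f$ and $g$ at any point $z\in Z$, we obtain
\[
|\xi_s(x)|\leq 2C\max|\tau'|\cdot|x-z|\qquad\text{for $x$ near $z$ and all $s$.}
\]
Thus $\xi$ is continuous, and by Gronwall's inequality an integral curve that meets
$Z$ is constant. Since $\xi$ is smooth outside $Z$, integral curves are unique. A
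continuous field with unique integral curves has a continuous flow, defined on an
open set \cite[Chapter V, Theorem 2.1]{Har}. As $0$ is stationary, the flow $\sigma$
from time $0$ to time $1$ is defined near $0$, and the backward flow is its inverse.
It fixes the points of $Z$ and satisfies $g\circ\sigma=f$.

Formula \eqref{vanishing} is invariant under homeomorphisms, so
$\sigma^*\cP_g\cong\cP_f$. Both sheaves are supported on $Z$, where $\sigma$ is the
identity.
\end{proof}

\begin{theorem}\label{critical}
Let $f:(\CC^n,0)\to(\CC,0)$ and $g:(\CC^m,0)\to(\CC,0)$ be germs with a critical
point at $0$. For every isomorphism $\theta:(Z_g,0)\to(Z_f,0)$ of germs of complex
spaces, we have $\theta^*\cP_f\cong\cP_g$ near $0$.
\end{theorem}

\begin{proof}
By the Morse lemma with parameters, each germ is, in suitable coordinates, a germ of
order $\geq3$ plus a sum of squares of further variables. Removing those variables
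changes neither the critical space nor the sheaf. So we may assume that $f$ and $g$
have order $\geq3$. Then $\CC^n$ and $\CC^m$ are the Zariski tangent spaces of $Z_f$
and $Z_g$. Hence any holomorphic extension $\eta:(\CC^m,0)\to(\CC^n,0)$ of $\theta$
is invertible, and $J_{f\circ\eta}=\eta^*J_f=J_g$. Proposition \ref{topological}
gives $\theta^*\cP_f\cong\cP_{f\circ\eta}\cong\cP_g$.
\end{proof}

\section{Perverse sheaf of a quiver with potential}\label{sec:DT}

\subsection{Moduli of finite dimensional modules}

Fix a dimension vector $\bv$. The group $G=\prod_iGL_{v_i}(\CC)$ acts on
\[
V=\Rep_\bv(Q)=\prod_{a\in Q_1}\Hom(\CC^{v_{s(a)}},\CC^{v_{t(a)}}).
\]
The subgroup $K=\prod_iU(v_i)$ preserves the norm $|x|^2=\sum_a\tr(x_a^*x_a)$.
Below, $B$ is a small open ball centered at $0\in V$. We make two observations.
\begin{enumerate}
\item[(G1)] The orbit closure of a nilpotent representation contains $0$: make the
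representation strictly triangular and conjugate by diagonal matrices. So the open
set $GB$ contains all nilpotent representations.
\item[(G2)] Consider a convergent power series on $V$, with values in a finite
dimensional $G$-module, whose homogeneous components are equivariant. Their sum
converges locally uniformly on $B$, hence on every $gB$. It defines an equivariant
holomorphic map on $GB$.
\end{enumerate}
Let $\Phi$ be an analytic potential and $X_\bv\subset V$ the set of
$\wh\Lm$-modules. By Lemma \ref{modules}, it is also the set of $\wt\Lm$-modules.
The moduli stack is the disjoint union of the stacks $[X_\bv/G]$. We describe
sheaves on a quotient stack as equivariant sheaves, and omit the usual shift by
$\dim G$.

\begin{theorem}\label{construction}
The Chern--Simons function $\Phi_\bv(x)=\tr\,\Phi(x)$ is holomorphic and
$G$-invariant on $GB$, and $X_\bv$ is the set of its nilpotent critical points. The
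germ along $X_\bv$ of the equivariant perverse sheaf $\cP_{\Phi_\bv}$ depends only
on $\Phi$ and $\bv$.
\end{theorem}

\begin{proof}
If $|x|<r$, a path $w$ acts with operator norm at most $r^{|w|}$. So the series
$\Phi(x)$ converges for $|x|<r$ when $\|\Phi\|_r<\infty$, and (G2) applies to its
trace. The trace is unchanged by rotation of cycles. Hence $\Phi_\bv$ does not
depend on the representative of $\Phi$, and
\[
d\Phi_\bv(x)(\dot x)=\sum_{a\in Q_1}\tr\big((D_a\Phi)(x)\,\dot x_a\big).
\]
Thus the critical space $Z_{\Phi_\bv}$ is defined by the entries of the matrices
$(D_a\Phi)(x)$. The description of $X_\bv$ follows from (G1) and
Lemma \ref{modules}. Also $\Phi_\bv$ vanishes on $X_\bv$, by (G1). The only choice
made is that of $B$, and a smaller ball merely restricts $\cP_{\Phi_\bv}$ to a
smaller $G$-stable neighborhood of $X_\bv$.
\end{proof}

We write $\cP_\Phi$ for the collection of these germs.

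\begin{remark}\label{meaning}
The object called the canonical perverse sheaf in \cite{HK} is the restriction of
$\cP_{\Phi_\bv}$ to $X_\bv$. This restriction need not lie in the perverse heart
when $X_\bv$ is not open in the critical space (cf.\ \cite[\S2.1]{Dav}). For one
loop, $\Phi=0$ and $\bv=1$, it is $\QQ[1]$ on a point. We therefore keep the germ,
which is always perverse. Every isomorphism below restricts to an isomorphism of the
objects of \cite{HK}. In the situation of part $(2)$ of Theorem \ref{main} the
distinction disappears, by the next lemma.
\end{remark}

\subsection{Finite dimensional Jacobi algebras}

Suppose that $\wh\Lm$ is finite dimensional. Then $\wh J$ contains a power of
$\wh\fm$, so $\wh\Lm=\CC Q/I$ with $I=\wh J\cap\CC Q$. The entries of the matrices
$p(x)$, $p\in I$, define $X_\bv$ as the scheme of $l$-algebra homomorphisms
$\wh\Lm\to\mathrm{End}(\bigoplus_i\CC^{v_i})$. This $G$-scheme depends only on the
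$l$-algebra $\wh\Lm$.

\begin{lemma}\label{open}
For small $B$, the critical space of $\Phi_\bv$ on $GB$ equals $X_\bv$ as a complex
space.
\end{lemma}

\begin{proof}
Modulo any power of $\wh\fm$, the ideal $I$ is generated by the $D_a\Phi$. So the
ideals of $X_\bv$ and $Z_{\Phi_\bv}$ in $\cO_{V,0}$ agree modulo every power of the
maximal ideal. By Krull's intersection theorem they are equal. The two spaces
therefore agree on a small ball $B$, and by equivariance on $GB\supset X_\bv$.
\end{proof}

\begin{lemma}\label{extension}
Let $\cP$ and $\cP'$ be $G$-equivariant perverse sheaves on $X_\bv$. Every
isomorphism between their restrictions to $X_\bv\cap B$ extends to an equivariant
isomorphism on $X_\bv$.
\end{lemma}

\begin{proof}
For $x\in X_\bv$, the set $W_x=\{g\in G\mid gx\in B\}$ is nonempty by (G1). We claim
that it is connected. After translating, we may assume that $x\in B$. Write
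$g\in W_x$ as $u\exp(Y)$ with $u\in K$ and $Y$ Hermitian. The function
$t\mapsto|\exp(tY)x|^2$ is a nonnegative combination of real exponentials, so it is
convex. Hence $\exp(tY)\in W_x$ for $0\leq t\leq1$. This joins $1$ to the connected
subset $K\exp(Y)$ of $W_x$, which contains $g$.

Let $\cH$ be the sheaf of morphisms from $\cP$ to $\cP'$. It is an equivariant
sheaf, so $G$ acts continuously on its \'etal\'e space. The given isomorphism is a
section $\alpha$ of $\cH$ over $X_\bv\cap B$. The map
\[
W_x\to\cH_x,\qquad g\mapsto g^{-1}\cdot\alpha(gx)
\]
is continuous with discrete target, so it has a single value $\wt\alpha(x)$. On each
open set $X_\bv\cap g^{-1}B$, the section $\wt\alpha$ is a translate of $\alpha$.
Thus $\wt\alpha$ is a $G$-invariant global section of $\cH$ which is locally an
isomorphism.
\end{proof}

\begin{theorem}\label{rigidity}
Let $(Q,\Phi)$ and $(Q',\Psi)$ be quivers with analytic potentials, and let
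$\gamma:\wh\Lm(Q,\Phi)\to\wh\Lm(Q',\Psi)$ be an isomorphism of finite dimensional
algebras. Let $\theta$ be the isomorphism of moduli stacks given by restriction of
scalars along $\gamma$. Then $\theta^*\cP_\Phi\cong\cP_\Psi$. The same holds for an
isomorphism of finite dimensional analytic Jacobi algebras.
\end{theorem}

\begin{proof}
The last assertion follows from the first by Lemma \ref{modules}.

We first reduce to the case where $\gamma$ respects the vertices. If a loop $a$ at
$i$ is a term of $\Phi$, then $D_a\Phi$ is a unit of $e_i\wh{\CC Q}e_i$, and
deleting the vertex $i$ changes neither the Jacobi algebra nor the sheaf. So assume
that $\Phi$ and $\Psi$ have order $\geq2$. The quotients of the Jacobi algebras by
their radicals are then $\CC Q_0$ and $\CC Q'_0$. Identify $Q_0$ with $Q'_0$ so that
$\gamma(e_i)\equiv e_i$ modulo the radical. Conjugating $\gamma$ by the unit
$\sum_ie_i\gamma(e_i)$ achieves $\gamma(e_i)=e_i$, and replaces $\theta$ by an
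isomorphic map of stacks.

Now $\gamma$ gives an equivariant isomorphism between the schemes $X_\bv$ of the two
algebras. It preserves $0$, the only representation killed by the radical. By
Lemma \ref{open}, these schemes are the critical spaces of $\Psi_\bv$ and
$\Phi_\bv$. Theorem \ref{critical} gives
$\theta^*\cP_{\Phi_\bv}\cong\cP_{\Psi_\bv}$ near $0$, and Lemma \ref{extension}
makes this isomorphism global and equivariant.
\end{proof}

\section{Mutation and vanishing cycles}\label{sec:mut}

\subsection{Mutation of analytic potentials}

Let $Q$ have no loops and no $2$-cycles, and fix a vertex $k$. The
\emph{premutation} of $(Q,\Phi)$ at $k$ adds an arrow $[ab]$ for each path $ab$ of
length two with middle vertex $k$, and replaces each arrow $a$ incident to $k$ by an
opposite arrow $a^*$. Its potential is
\[
\underline\Phi+\sum[ab]\,b^*a^*,
\]
where $\underline\Phi$ is obtained by rotating the cycles of $\Phi$ so that none
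starts at $k$, and then replacing each such $ab$ by $[ab]$. We use the following
results on formal potentials.
\begin{enumerate}
\item[(D1)] \cite[Theorem 4.6 and \S5]{DWZ} The premutation is formally right
equivalent to a sum $\sum_iy_iz_i+\Psi$, where the $y_i,z_i$ are distinct arrows and
$\Psi$ is a potential of order $\geq3$ in the other arrows. The \emph{mutation}
$\mu_k(Q,\Phi)$ consists of these other arrows and $\Psi$. Its formal right
equivalence class depends only on that of $(Q,\Phi)$.
\item[(D2)] \cite[Corollary 7.4]{DWZ} There are countably many nonzero polynomials,
each in finitely many coefficients of a potential on $Q$, with the following
property. If none of them vanishes at $\Phi$, then $\Phi$ is \emph{nondegenerate},
that is, no iterated mutation of $(Q,\Phi)$ has a $2$-cycle.
\end{enumerate}

\begin{prop}\label{mutation}
If $\Phi$ is analytic, then $\mu_k(Q,\Phi)$ has an analytic representative.
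\end{prop}

\begin{proof}
Passing from $\Phi$ to $\underline\Phi$ at most halves the length of a cycle. So
$\|\underline\Phi\|_{r^2}\leq\|\Phi\|_r$ for $r\leq1$, and the premutation is
analytic. Its quiver has no loops. For each pair of vertices $i\neq j$, its
quadratic terms between $i$ and $j$ can be written $\sum m_{yz}\,yz$, where $y$ runs
over the arrows $i\to j$ and $z$ over the arrows $j\to i$. Row and column operations
on the matrices $(m_{yz})$ bring the quadratic part to the form $\sum_i y_iz_i$ with
distinct arrows. This linear change of arrows preserves analyticity by (N1). Now
apply Proposition \ref{separation}.
\end{proof}

\begin{prop}\label{nondeg}
There is a nondegenerate potential $\Phi$ on $Q$ with $\|\Phi\|_r<\infty$ for all $r$.
\end{prop}

\begin{proof}
The coefficients of the polynomials in (D2) generate a countable field
$\KK\subset\CC$. List the cycles up to rotation as $c_1,c_2,\ldots$. Only countably
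many numbers are algebraic over a countable field, so we can successively choose
$\lambda_n$ transcendental over $\KK(\lambda_1,\ldots,\lambda_{n-1})$ with
$|\lambda_n|\leq1/|c_n|!$. None of the polynomials vanishes at
$\Phi=\sum\lambda_nc_n$, and $\|\Phi\|_r\leq e^{r|Q_1|}$.
\end{proof}

\subsection{Independence of the analytic representative}

Since mutation is defined up to formal right equivalence, we must compare the
analytic potentials in one formal class. As in \cite{HK}, we use the equivariant
form of Artin's approximation theorem.

\begin{theorem}[{\cite[Theorem A]{BM}}]\label{Artin}
Let $V'$ and $V$ be finite dimensional rational representations of a complex
reductive group, and let $E(x,y)$ be a convergent power series on $V'\times V$. Let
$\hat y(x)$ be an equivariant formal solution of $E(x,y)=0$ with $\hat y(0)=0$. For
every $c\geq1$, there is an equivariant convergent solution which agrees with
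$\hat y$ in degrees less than $c$.
\end{theorem}

\begin{prop}\label{formal}
Let $H$ be a formal right equivalence from $(Q,\Phi)$ to $(Q',\Psi)$, where $\Phi$
and $\Psi$ are analytic. For each $\bv$, there is an equivariant biholomorphism
$\eta$ between $G$-stable neighborhoods of $0$ in $V'=\Rep_\bv(Q')$ and
$V=\Rep_\bv(Q)$ such that $\Phi_\bv\circ\eta=\Psi_\bv$, and which on nilpotent
representations is restriction of scalars along $H$. In particular,
$\eta^*\cP_{\Phi_\bv}\cong\cP_{\Psi_\bv}$ equivariantly.
\end{prop}

\begin{proof}
The formal map $\hat y(x)=(H(a)(x))_{a\in Q_1}$ is equivariant, has invertible
linear part, and solves $\Phi_\bv(y)=\Psi_\bv(x)$. By Hilbert's finiteness theorem,
the module of equivariant polynomial maps $V'\to V$ over the ring of invariants is
generated in degrees less than some $c\geq2$. Homogeneous invariants of positive
degree vanish on nilpotent representations by (G1). Hence so do all homogeneous
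equivariant maps of degree $\geq c$.

Let $\eta$ be the solution given by Theorem \ref{Artin} for this $c$. It has
invertible linear part, so it has a convergent equivariant inverse. By (G2), both
series extend to $G$-stable neighborhoods of $0$. The identities
$\eta^{-1}\circ\eta=\mathrm{id}$ and $\Phi_\bv\circ\eta=\Psi_\bv$ hold on a small
ball $B\subset V'$, hence on $GB$. By the choice of $c$, the maps $\eta$ and
$\hat y$ agree on nilpotent representations.
\end{proof}

\begin{corollary}\label{iterated}
If $\Phi$ is analytic and nondegenerate, then every iterated mutation of $(Q,\Phi)$
has an analytic representative $(Q',\Psi)$. Up to isomorphism, the moduli stack of
finite dimensional $\wh\Lm(Q',\Psi)$-modules, together with $\cP_\Psi$, does not
depend on this representative.
\end{corollary}

\begin{proof}
No loops or $2$-cycles appear along the way, so Proposition \ref{mutation} applies
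at each step. By (D1), any two analytic representatives are formally right
equivalent. Proposition \ref{formal} shows that the induced isomorphism of moduli
stacks identifies their sheaves.
\end{proof}

\end{document}
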